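\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Tnorm}{|\!|\!|}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dbarstar}{\bar{\partial}^{\star}}
\newcommand{\ssubset}{\subset\subset}
\newcommand{\psum}{\sideset{}{^{\prime}}{\sum}}

\begin{document}

\title[Herbig's condition for subellipticity]{A Short Proof of Herbig's Sufficient Condition for Subellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbig showed that a family of plurisubharmonic functions with self-bounded complex gradients, whose Hessians have size at least $\delta^{-2\epsilon}$ on boundary strips of width $\delta$, yields a subelliptic estimate of order $\epsilon$ for the $\dbar$-Neumann problem. We give a short proof of this theorem, with the same $\epsilon$ and in every degree. It rests on H\"ormander's $L^2$ theorem and the Dirichlet problem for the Laplacian, and it uses neither pseudodifferential operators nor regularity of the $\dbar$-Neumann operator.
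\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega=\{r<0\}\ssubset\mathbb{C}^n$ be a domain with smooth defining function $r$, and let $z_0$ be a boundary point near which $b\Omega$ is pseudoconvex. Our aim is an elementary proof that weights with self-bounded complex gradient and large Hessian force the $\dbar$-Neumann problem to be subelliptic at $z_0$.

Write $\mathcal{D}^{p,q}(\Omega)$ for the $(p,q)$-forms that are smooth on $\bar\Omega$ and lie in the domain of $\dbarstar$. A \emph{subelliptic estimate of order $\epsilon$} on a neighborhood $V$ of $z_0$ is an inequality
\begin{equation}\label{E:Sub}
 \Tnorm u\Tnorm_\epsilon^2\leq C\bigl(\|\dbar u\|^2+\|\dbarstar u\|^2\bigr)
\end{equation}
for all $u\in\mathcal{D}^{p,q}(\Omega)$ supported in $V\cap\bar\Omega$, where $\Tnorm\cdot\Tnorm_\epsilon$ is the tangential Sobolev norm. By the work of Kohn and Nirenberg \cite{KN}, such an estimate implies local regularity of the $\dbar$-Neumann operator. Catlin \cite{Cat} deduced \eqref{E:Sub} from the existence of a uniformly bounded family of plurisubharmonic functions with large Hessians. Herbig \cite{Her} relaxed boundedness to the following condition of McNeal \cite{McN}; see also the survey \cite{MV}.

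\begin{definition}
A plurisubharmonic $C^2$ function $\phi$ has \emph{self-bounded complex gradient with constant $C$} if, at every point and for every $\xi\in\mathbb{C}^n$,
\[
 \Bigl|\sum_{j}\frac{\partial\phi}{\partial z_j}\xi_j\Bigr|^2
 \leq C\sum_{j,l}\frac{\partial^2\phi}{\partial z_j\partial\bar z_l}\xi_j\bar\xi_l .
\]
\end{definition}

\begin{theorem}[Herbig]\label{T:Main}
Let $U$ be a neighborhood of $z_0$ such that $b\Omega\cap U$ is pseudoconvex, and let $0\leq p\leq n$, $1\leq q\leq n$, $0<\epsilon\leq\frac12$. Put $S_\delta=\{-\delta<r<0\}$. Suppose there are constants $C,c,\delta_0>0$ and plurisubharmonic functions $\phi_\delta\in C^2(\Omega\cap U)$, $0<\delta\leq\delta_0$, such that
\begin{enumerate}
\item[(i)] each $\phi_\delta$ has self-bounded complex gradient with constant $C$,
\item[(ii)] on $S_\delta\cap U$, every $(p,q)$-form $w$ satisfies
\[
 \psum_{|I|=p,\,|J|=q-1}\ \sum_{j,l}\frac{\partial^2\phi_\delta}{\partial z_j\partial\bar z_l}\,w_{I,jJ}\bar w_{I,lJ}\geq c\,\delta^{-2\epsilon}|w|^2 .
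\]
\end{enumerate}
Then \eqref{E:Sub} holds on some neighborhood $V\ssubset U$ of $z_0$.
\end{theorem}

Catlin's criterion is a special case, obtained by exponentiating his weights.

The only earlier proof of the full theorem known to us is the one in \cite{Her}. It estimates the canonical solution operators on a smooth pseudoconvex subdomain and proves that the $\dbar$-Neumann operator of that subdomain is compact, using Kohn's $\frac12$-estimate. It then applies Kohn's global regularity theorem to control projections in negative Sobolev norms. It ends with Catlin's dyadic pseudodifferential decomposition and the accompanying commutator estimates. Straube \cite{Str} found a route without pseudodifferential operators, recently extended by Sarkar \cite{Sar}. That route starts from a single bounded weight. Applied to Catlin's family it gives the orders below $\epsilon$, but not $\epsilon$ itself.

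Our proof goes through one inequality. For a suitable defining function $-\rho$, and for forms $v$ supported near $z_0$ but subject to no boundary condition,
\begin{equation}\label{E:Key}
 \|\rho^{1-\epsilon}v\|\lesssim\|\rho\,\dbar v\|+\|\rho\,\vartheta v\|+\|\iota_\rho v\| .
\end{equation}
Here $\vartheta$ is the formal adjoint of $\dbar$, and $\iota_\rho v$ is the normal component of $v$. To prove it we write $v=s+\dbar t$ on the set where $\rho>\delta$, pair this identity with $(1-\delta/\rho)v$, and integrate in $\delta$. We take $s$ and $t$ to be solutions with bounds weighted by powers of $\rho$, rather than canonical solutions, so no projection has to be estimated. The integration in $\delta$ takes the place of the dyadic decomposition and loses nothing in $\epsilon$. The theorem follows on applying \eqref{E:Key} to the first derivatives of the harmonic extension of $u|_{b\Omega}$.

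As far as we know, \eqref{E:Key} and its use are new. Several of the ingredients are not. Proposition \ref{P:DF} is the Donnelly--Fefferman estimate \cite{DF}, with the proof of Berndtsson and Charpentier \cite{BC}; it plays the part of the duality argument in \cite{McN,Her}. Solving $\dbar$ in both degrees $q$ and $q+1$ is also a feature of those two papers. Lemma \ref{L:Rho} is a local form of the computation of Diederich and Forn\ae ss \cite{DFo}; see also Range \cite{Ran}. From Straube \cite{Str} we take the geometric sum of the weights, the passage to harmonic coefficients, and the use of $\|\rho^{1-\epsilon}\nabla u\|$ to bound the Sobolev norm.

Section \ref{S:Prelim} fixes notation and states H\"ormander's theorem, and section \ref{S:Basic} contains two standard estimates. We solve $\dbar$ with power weights in section \ref{S:Solve}, prove \eqref{E:Key} in section \ref{S:Key}, and deduce Theorem \ref{T:Main} in section \ref{S:Sub}. A brief example closes the paper.

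\section{Preliminaries}\label{S:Prelim}

The holomorphic indices $I$ play no role in the hypotheses or the conclusion, so we take $p=0$. Let $\Lambda^{0,k}(\bar\Omega)$ be the space of forms $w=\sum'_{|J|=k}w_J\,d\bar z^J$ with coefficients in $C^\infty(\bar\Omega)$. The coefficients are antisymmetric in $J$, and $|w|^2=\sum'|w_J|^2$. Unless another set is indicated, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$. The Euclidean gradient $\nabla$ and Laplacian $\Delta$ act on coefficients. Constants in $\lesssim$ never depend on $\delta$ or on the forms involved.

For a real function $\phi$ and a $(0,k)$-form $w$, $k\geq1$, set
\[
 \iota_\phi w=\psum_{|J|=k-1}\sum_j\frac{\partial\phi}{\partial z_j}w_{jJ}\,d\bar z^J,
 \qquad
 H_\phi(w)=\psum_{|J|=k-1}\sum_{j,l}\frac{\partial^2\phi}{\partial z_j\partial\bar z_l}w_{jJ}\bar w_{lJ}.
\]
Then $\iota_\phi$ is the pointwise adjoint of $\dbar\phi\wedge\cdot\,$, and $\vartheta(\phi w)=\phi\,\vartheta w-\iota_\phi w$. A form $u\in\Lambda^{0,q}(\bar\Omega)$ lies in $\mathcal{D}^{0,q}(\Omega)$ exactly when $\iota_ru=0$ on $b\Omega$, and in that case $\dbarstar u=\vartheta u$. We put $Q(w)=\|\dbar w\|^2+\|\vartheta w\|^2$ and recall that $\dbar\vartheta+\vartheta\dbar=-\frac14\Delta$.

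The self-bounded gradient condition says that $|\iota_\phi w|^2\leq CH_\phi(w)$ for $(0,1)$-forms. Summing over $J$ gives the same inequality in every degree. The minimum of $H_\phi$ on unit $(0,k)$-forms is the sum of the $k$ smallest eigenvalues of the complex Hessian of $\phi$. Since $\phi_\delta$ is plurisubharmonic, (ii) therefore holds in degree $q+1$ as well. After dividing each $\phi_\delta$ by $2C$ and changing $c$, the hypotheses become
\begin{equation}\label{E:Hyp}
\begin{aligned}
 |\iota_{\phi_\delta}w|^2&\leq\tfrac12H_{\phi_\delta}(w)&&\text{on }\Omega\cap U,\\
 H_{\phi_\delta}(w)&\geq c\,\delta^{-2\epsilon}|w|^2&&\text{on }S_\delta\cap U,\ \text{if }\deg w\geq q.
\end{aligned}
\end{equation}

Fix boundary coordinates $(x,r)\in\mathbb{R}^{2n-1}\times\mathbb{R}$ near $z_0$. If $\tilde f(\xi,r)$ denotes the Fourier transform of $f$ in $x$, then
\[
 \Tnorm f\Tnorm_\epsilon^2=\int_{-\infty}^0\int_{\mathbb{R}^{2n-1}}(1+|\xi|^2)^\epsilon|\tilde f(\xi,r)|^2\,d\xi\,dr .
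\]

We quote one result about $\dbar$, H\"ormander's theorem \cite{Hor}, in the form given in \cite[Chapter VIII, Theorem 6.1]{Dem}. For strictly plurisubharmonic $\psi$, define the pointwise norm
\[
 |\alpha|_\psi=\sup\{|\langle\alpha,w\rangle| : H_\psi(w)\leq1\}.
\]

\begin{theorem}\label{T:Hor}
Let $G\ssubset\mathbb{C}^n$ be a pseudoconvex open set, and let $\psi$ be $C^2$ and strictly plurisubharmonic near $\bar G$. For every $\dbar$-closed $\alpha\in L^2_{0,k}(G)$, $k\geq1$, the equation $\dbar s=\alpha$ is solvable, and the solution orthogonal to $\ker\dbar$ in $L^2(G,e^{-\psi})$ satisfies
\[
 \int_G|s|^2e^{-\psi}\leq\int_G|\alpha|_\psi^2\,e^{-\psi}.
\]
\end{theorem}

The statement for $C^2$ weights follows from the one for smooth weights by approximating $\psi$ in $C^2(\bar G)$.

\section{Basic estimates}\label{S:Basic}

The first estimate allows the weight in Theorem \ref{T:Hor} to be altered by a function whose gradient is controlled by $H_\psi$.

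\begin{proposition}\label{P:DF}
Let $G$, $\psi$ and $\alpha$ be as in Theorem \ref{T:Hor}. Let $\tau$ be a real $C^1$ function near $\bar G$ with $|\iota_\tau w|^2\leq\frac12H_\psi(w)$ on $G$ for all $(0,k)$-forms $w$. Then $\dbar s=\alpha$ has a solution with
\[
 \int_G|s|^2e^{2\tau-\psi}\leq12\int_G|\alpha|_\psi^2\,e^{2\tau-\psi}.
\]
\end{proposition}

\begin{proof}
All the weights are bounded above and below on $G$. Take the solution $s$ orthogonal to $\ker\dbar$ in $L^2(G,e^{\tau-\psi})$. Then $e^\tau s$ is orthogonal to $\ker\dbar$ in $L^2(G,e^{-\psi})$, so Theorem \ref{T:Hor}, applied to $\dbar(e^\tau s)$, gives
\[
 \int_G|s|^2e^{2\tau-\psi}\leq\int_G|\alpha+\dbar\tau\wedge s|_\psi^2\,e^{2\tau-\psi}.
\]
Since $\langle\dbar\tau\wedge s,w\rangle=\langle s,\iota_\tau w\rangle$, we have $|\dbar\tau\wedge s|_\psi\leq2^{-1/2}|s|$. The claim follows from Minkowski's inequality, because $(1-2^{-1/2})^{-2}<12$.
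\end{proof}

The second estimate makes powers of a defining function available as weights.

\begin{lemma}\label{L:Rho}
There are a ball $B\ssubset U$ centered at $z_0$ and a constant $K\geq1$ with the following property. If $\rho=-re^{-K|z-z_0|^2}$ and $\sigma=-\log\rho$, then on $\Omega\cap\bar B$ the function $\sigma$ is strictly plurisubharmonic, and
\[
 |\iota_\sigma w|^2\leq2H_\sigma(w),\qquad \rho\leq|r|\leq2\rho,\qquad 2|r|\leq\delta_0 .
\]
\end{lemma}

\begin{proof}
It suffices to consider $(0,1)$-forms $w$. At boundary points near $z_0$, split $w$ into its complex tangential and normal parts. Pseudoconvexity then gives $H_r(w)\geq-A|w|\,|\iota_rw|$ for some constant $A$. Comparing a point of $\Omega$ with the nearest boundary point and enlarging $A$, we get
\[
 H_r(w)\geq-A|w|\,|\iota_rw|-A|r|\,|w|^2
\]
in $\Omega$ near $z_0$. With $K=A^2+A+1$, it follows that
\[
 H_\sigma(w)=\frac{H_r(w)}{|r|}+\frac{|\iota_rw|^2}{r^2}+K|w|^2\geq\frac34\,\frac{|\iota_rw|^2}{r^2}+|w|^2 .
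\]
If $K|z-z_0|\leq\frac12$, then $|\iota_\sigma w|\leq|\iota_rw|/|r|+\frac12|w|$. By the Cauchy--Schwarz inequality, $|\iota_\sigma w|^2\leq(\frac43+\frac14)H_\sigma(w)$. The remaining inequalities hold once $B$ is small.
\end{proof}

Note that $-\rho$ is a smooth defining function for all of $\Omega$.

\section{Estimates for $\dbar$ on interior sets}\label{S:Solve}

For $\delta>0$ and $a\in\mathbb{R}$, put
\[
 \Omega_\delta=\{z\in B:\rho(z)>\delta\},\qquad
 [f]_{a,\delta}^2=\int_{\Omega_\delta}(\rho/\delta)^{2a}|f|^2 .
\]
The quantity $[f]_{a,\delta}$ increases with $a$. The open set $\Omega_\delta$ is relatively compact in $\Omega\cap U$. It is pseudoconvex, because it is cut out of a ball by the plurisubharmonic inequality $\sigma<-\log\delta$. From now on $\gamma=\frac1{100}$.

\begin{proposition}\label{P:Solve}
Let $k\geq q$, and let $a\geq-\frac1{16}$, $a\neq0$. For every $\dbar$-closed $\alpha\in L^2_{0,k}(\Omega_\delta)$ there is $s\in L^2_{0,k-1}(\Omega_\delta)$ with
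\[
 \dbar s=\alpha,\qquad [s]_{a,\delta}\lesssim\delta^\epsilon\,[\alpha]_{a+\frac12+\gamma,\,\delta}.
\]
\end{proposition}

\begin{proof}
Let $c_j=(4^\gamma-1)4^{-\gamma j}$, so that $\sum_{j\geq1}c_j=1$, and form the finite sum
\[
 \Phi=\sum_{j\geq1,\ 2^j\delta\leq\delta_0}c_j\,\phi_{2^j\delta}.
\]
It is plurisubharmonic. By \eqref{E:Hyp} and the Cauchy--Schwarz inequality, $|\iota_\Phi w|^2\leq\frac12H_\Phi(w)$. Given $z\in\Omega_\delta$, choose $j\geq1$ with $2^{j-1}\delta\leq|r(z)|<2^j\delta$. Then $z\in S_{2^j\delta}$, and Lemma \ref{L:Rho} gives $2^j\delta\leq\min\{\delta_0,4\rho(z)\}$. Keeping only the $j$-th term and using $2\epsilon\leq1$, we find for $(0,k)$-forms $w$ that
\begin{equation}\label{E:Hess}
 H_\Phi(w)\gtrsim4^{-\gamma j}(2^j\delta)^{-2\epsilon}|w|^2
 \gtrsim\delta^{-2\epsilon}(\delta/\rho)^{1+2\gamma}|w|^2 .
\end{equation}

Now set
\[
 \psi=2\Phi+2|a|\sigma,\qquad\tau=\Phi+(|a|-a)\sigma .
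\]
Then $\psi$ is strictly plurisubharmonic near $\bar\Omega_\delta$, and $e^{2\tau-\psi}=\rho^{2a}$. If $a>0$, then $\tau=\Phi$ and $|\iota_\tau w|^2\leq\frac14H_\psi(w)$. If $-\frac1{16}\leq a<0$, then
\[
 |\iota_\tau w|^2\leq2|\iota_\Phi w|^2+8a^2|\iota_\sigma w|^2
 \leq H_\Phi(w)+16a^2H_\sigma(w)\leq\tfrac12H_\psi(w).
\]
So Proposition \ref{P:DF} applies on $\Omega_\delta$. It gives the claim, since $|\alpha|_\psi\lesssim\delta^\epsilon(\rho/\delta)^{\frac12+\gamma}|\alpha|$ by \eqref{E:Hess}.
\end{proof}

\section{Estimates on $\Lambda^{0,q}(\bar\Omega)$}\label{S:Key}

Two applications of Proposition \ref{P:Solve} yield the main inequality.

\begin{proposition}\label{P:Key}
Inequality \eqref{E:Key} holds for all $v\in\Lambda^{0,q}(\bar\Omega)$ supported in $B\cap\bar\Omega$.
\end{proposition}

\begin{proof}
Put $E=|\dbar v|+|\vartheta v|+\rho^{-1}|\iota_\rho v|$. We must show that $X=\|\rho^{1-\epsilon}v\|$ is bounded by a multiple of $Y=\|\rho E\|$. Both numbers are finite.

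Fix $\delta>0$ and omit it from the notation $[\,\cdot\,]_{a,\delta}$. By Proposition \ref{P:Solve} we can solve $\dbar s=\dbar v$ on $\Omega_\delta$, and then $\dbar t=v-s$, with
\[
 [s]_{\frac12-2\gamma}\lesssim\delta^\epsilon[E]_{1-\gamma},\qquad
 [t]_{-3\gamma}\lesssim\delta^\epsilon[v-s]_{\frac12-2\gamma}.
\]
(If $q=n$, take $s=0$.) Let $\zeta=1-\delta/\rho$, so that $0<\zeta<1$ on $\Omega_\delta$. The form $\zeta v$ is smooth near $\bar\Omega_\delta$ and vanishes on $b\Omega_\delta$. Its coefficients therefore lie in $H^1_0(\Omega_\delta)$, and we may integrate by parts against $t$. Moreover,
\[
 |\vartheta(\zeta v)|=|\zeta\,\vartheta v-\delta\rho^{-2}\iota_\rho v|\leq E\quad\text{on }\Omega_\delta .
\]
Since $v=s+\dbar t$, we obtain
\begin{equation}\label{E:Scale}
\begin{aligned}
 \int_{\Omega_\delta}\Bigl(1-\frac\delta\rho\Bigr)|v|^2
 &=(\zeta v,s)_{\Omega_\delta}+(\vartheta(\zeta v),t)_{\Omega_\delta}\\
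 &\leq[v]_0\,[s]_0+[E]_{3\gamma}\,[t]_{-3\gamma}\\
 &\lesssim\delta^\epsilon[v]_{\frac12-2\gamma}[E]_{1-\gamma}+\delta^{2\epsilon}[E]_{1-\gamma}^2 .
\end{aligned}
\end{equation}

Multiply \eqref{E:Scale} by $\delta^{1-2\epsilon}$ and integrate over $0<\delta<\infty$. By Fubini's theorem, the left side becomes $X^2/((2-2\epsilon)(3-2\epsilon))$. Fubini's theorem also gives
\[
 \int_0^\infty\delta^{2b-1}[f]_{a,\delta}^2\,d\delta=\frac{1}{2(b-a)}\int_{\Omega\cap B}\rho^{2b}|f|^2\qquad\text{for }b>a .
\]
As $1-\epsilon>\frac12-2\gamma$ and $1>1-\gamma$, it follows that
\[
 \int_0^\infty\delta^{1-2\epsilon}[v]_{\frac12-2\gamma,\,\delta}^2\,d\delta\lesssim X^2,
 \qquad
 \int_0^\infty\delta\,[E]_{1-\gamma,\,\delta}^2\,d\delta\lesssim Y^2 .
\]
The Cauchy--Schwarz inequality in $\delta$ now yields $X^2\lesssim XY+Y^2$. Hence $X\lesssim Y$.
\end{proof}

\begin{remark}
The negative exponent $-3\gamma$ is needed only at $\epsilon=\frac12$. It keeps the exponent of $E$ below $1$ after two losses of $\frac12+\gamma$.
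\end{remark}

\section{Subelliptic estimate}\label{S:Sub}

We now pass from \eqref{E:Key} to \eqref{E:Sub}. Fix a neighborhood $W\ssubset B$ of $z_0$ that is relatively compact in the boundary chart, and a function $\chi\in C_c^\infty(B)$ equal to $1$ on $W$.

\begin{proposition}\label{P:Grad}
If $u\in\mathcal{D}^{0,q}(\Omega)$ is supported in $W\cap\bar\Omega$, then
\[
 \|\rho^{1-\epsilon}\nabla u\|^2\lesssim Q(u)+\|u\|^2 .
\]
\end{proposition}

\begin{proof}
Write $u=h+g$, where $h\in\Lambda^{0,q}(\bar\Omega)$ has harmonic coefficients and $g=0$ on $b\Omega$. Integration by parts shows that $h$ and $g$ are orthogonal with respect to $Q$, and that $Q(g)=\frac14\|\nabla g\|^2$. Together with Poincar\'e's inequality for $g$, this gives
\begin{equation}\label{E:Split}
 \|\nabla g\|^2+Q(h)+\|h\|^2\lesssim Q(u)+\|u\|^2 .
\end{equation}

If $f\in C^\infty(\bar\Omega)$ is harmonic, then
\[
 0=(\nabla f,\nabla(\rho^2f))=\|\rho\nabla f\|^2+2(\rho\nabla f,f\nabla\rho),
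\]
so $\|\rho\nabla f\|\lesssim\|f\|$. This applies to the coefficients of $h$, $\dbar h$ and $\vartheta h$.

Next, the form $\nu=\iota_\rho h$ vanishes on $b\Omega$, because $\iota_\rho u$ does. Its coefficients are sums of products $bf$, where $b$ is a first derivative of $\rho$ and $f$ is a coefficient of $h$. For such a product, $\Delta(bf)=2\operatorname{div}(f\nabla b)-f\Delta b$. Therefore
\[
 \|\nabla\nu\|^2=-(\Delta\nu,\nu)\lesssim\|h\|\bigl(\|\nabla\nu\|+\|\nu\|\bigr),
\]
and since $\|\nu\|\lesssim\|h\|$, we get $\|\nabla\nu\|\lesssim\|h\|$.

Let $D$ be any of the $2n$ Euclidean partial derivatives, and put $v=\chi Dh$. Since $D$ commutes with $\dbar$ and $\vartheta$,
\[
 |\dbar v|+|\vartheta v|\lesssim|\nabla\dbar h|+|\nabla\vartheta h|+|\nabla h|,
 \qquad
 |\iota_\rho v|\lesssim|\nabla\nu|+|h| .
\]
Proposition \ref{P:Key} and the two preceding estimates give
\[
 \|\rho^{1-\epsilon}\chi\nabla h\|^2\lesssim Q(h)+\|h\|^2 .
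\]
As $\nabla u=\chi\nabla h+\chi\nabla g$, the claim follows from \eqref{E:Split}.
\end{proof}

What remains is a standard inequality of Hardy type. We include its proof.

\begin{lemma}\label{L:Hardy}
For $f\in C_c^\infty(W\cap\bar\Omega)$ we have $\|f\|\lesssim\|\rho\nabla f\|$ and $\Tnorm f\Tnorm_\epsilon\lesssim\|\rho^{1-\epsilon}\nabla f\|$.
\end{lemma}

\begin{proof}
We work in the coordinates $(x,r)$, where $|r|$ is comparable to $\rho$. For $F\in C_c^\infty((-\infty,0])$, integration by parts gives
\begin{equation}\label{E:OneD}
 \int_{-\infty}^0|F|^2\,dr\leq2\int_{-\infty}^0|r|\,|F'|\,|F|\,dr .
\end{equation}
Taking $F=f(x,\cdot)$ and integrating in $x$ proves the first inequality.

For the second, let $\lambda=(1+|\xi|^2)^{1/2}$. Since $\epsilon\leq\frac12$, we have $(\lambda|r|)^\epsilon\leq1+(\lambda|r|)^{1-\epsilon}$, and hence
\[
 \lambda^{2\epsilon}|r|\leq|r|^{1-\epsilon}\bigl(\lambda^\epsilon+\lambda|r|^{1-\epsilon}\bigr).
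\]
Take $F=\tilde f(\xi,\cdot)$ in \eqref{E:OneD}, multiply by $\lambda^{2\epsilon}$, and integrate in $\xi$. With $Z=\|\rho^{1-\epsilon}\nabla f\|$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\[
 \Tnorm f\Tnorm_\epsilon^2\lesssim Z\bigl(\Tnorm f\Tnorm_\epsilon+Z+\|f\|\bigr).
\]
By the first inequality $\|f\|\lesssim Z$, so $\Tnorm f\Tnorm_\epsilon\lesssim Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Let $V\subset W$ be a neighborhood of $z_0$, and let $u\in\mathcal{D}^{0,q}(\Omega)$ be supported in $V\cap\bar\Omega$. By Proposition \ref{P:Grad} and the first inequality of Lemma \ref{L:Hardy},
\[
 \|\rho^{1-\epsilon}\nabla u\|^2\lesssim Q(u)+\Bigl(\sup_{V\cap\Omega}\rho^{2\epsilon}\Bigr)\|\rho^{1-\epsilon}\nabla u\|^2 ,
\]
with a constant independent of $V$. For $V$ small, the last term is absorbed by the left side. The second inequality of Lemma \ref{L:Hardy} then gives $\Tnorm u\Tnorm_\epsilon^2\lesssim Q(u)$, which is \eqref{E:Sub}.
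\end{proof}

\section{An Example}

Suppose that $b\Omega$ is strongly pseudoconvex at $z_0$, and choose $r$ strictly plurisubharmonic near that point. The functions $\phi_\delta=-\log(\delta-r)$ are not uniformly bounded, but
\[
 H_{\phi_\delta}(w)=\frac{H_r(w)}{\delta-r}+|\iota_{\phi_\delta}w|^2 .
\]
Thus (i) holds with $C=1$. Since $\delta-r<2\delta$ on $S_\delta$, (ii) holds with $\epsilon=\frac12$. Kohn's $\frac12$-estimate, which is an input to the proof in \cite{Her}, is therefore a consequence of the argument given here.

\end{document}
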